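# The Dembowski–Ostrom conjecture for monomials in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that in characteristic $p\ge5$ every planar monomial over $\mathbb F_{p^n}$ has the form $x^{p^a+p^b}$. We prove this for every $n$ and all $p>(40n)^6$. We also prove it when $p$ exceeds a bound depending only on the largest prime factor of $n$. Previously, the conjecture was known for infinitely many $p$ only when $n=3$ or $n$ is a power of $2$.

## 1. Introduction

A function $f$ on $\mathbb F_q$ is *planar* if $x\mapsto f(x+y)-f(x)$ is a bijection for every $y\neq0$. Dembowski and Ostrom [DO] introduced these functions to construct projective planes. For odd $p$, the monomial $x^{p^a+p^b}$ is planar over $\mathbb F_{p^n}$ exactly when $n/\gcd(a-b,n)$ is odd [CM]. There are further planar monomials in characteristic $3$ [CM]. The monomial case of the Dembowski–Ostrom conjecture says that this does not happen in other characteristics.

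**Conjecture.** If $p\ge5$ and $x^d$ is planar over $\mathbb F_{p^n}$, then $d\equiv p^a+p^b\pmod{p^n-1}$ for some $a,b$.

### Previous results

The conjecture is known in the following cases:

- $n=1$ (Johnson [J]), $n=2$ (Coulter [C]), $n=3$ (Bergman, Coulter and Villa [BCV]) and $n=4$ (Coulter and Lazebnik [CL]);
- $n$ a power of $2$ and $p>5$ (Beierle and Beyne [BB]);
- exponents with $(d-1)^4\le p^n$ (Zieve [Z]);
- $p^n\le2^{30}$ and five further fields, by computer (Beierle and Felke [BF]).

See also the recent account in [P, §1]. For each $n\ge5$ that is not a power of $2$, the classification was known for only finitely many $p$.

### New results

**Theorem 1.** Let $n\ge2$ have largest prime factor $P$. Let $p$ be a prime satisfying at least one of
$$\text{(a)}\ \ p>(40n)^6,\qquad\qquad\text{(b)}\ \ p>(512\,P\log_2P)^{24}.$$
Then $x^d$ is planar over $\mathbb F_{p^n}$ if and only if $d\equiv p^a+p^b\pmod{p^n-1}$ for some $a,b$ with $n/\gcd(a-b,n)$ odd.

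Thus in every degree the conjecture holds for all but finitely many characteristics. By (b), a single bound on $p$ covers, for example, all degrees $2^i3^j5^k$. By (a), only $O((\log X)^7)$ field orders $q\le X$ remain undecided. Previously at least $X^{1/5-o(1)}$ did.

Part (b) follows from a lifting theorem.

**Theorem 2.** Let $n=\ell m$ with $\ell\ge2$, and let $p>(512\,\ell\log_2\ell)^{24}$. Suppose that $x^d$ is planar over $\mathbb F_{p^n}$ and that $d$ is a sum of two powers of $p$ modulo $p^m-1$. Then $d$ is a sum of two powers of $p$ modulo $p^n-1$.

We do not prove the whole conjecture. Apart from the earlier results, it remains open when $p$ is small compared with the largest prime factor of $n$. Our constants are not optimized.

### Method

We follow the strategy that Tang, Han, Wang, Zhang and Qi [T] used for Mesnager's bent functions, which builds on Hollmann and Xiang [HX]. Stickelberger's theorem turns divisibility of Walsh coefficients into a digit-sum inequality, and this inequality is studied through cyclic carry sequences. For planar monomials the inequality is due to Beierle and Beyne [BB].

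In [T] the exponents are given and the carries are used to prove the inequality. Here the inequality is given and we use the carries to determine the exponent. Section 3 shows that $d$ has the conjectured form if a small multiple of $2/d$ has small signed digits. Sections 4–6 produce such a multiple from a parity argument that forces a carry. No computer calculation is used.

## 2. The digit inequality

Let $p$ be odd and $n\ge2$. Put $N=p^n-1$ and $H=(p-1)/2$. For an integer vector $A$ indexed by $\mathbb Z/n$, write
$$[A]=\sum_iA_ip^i\in\mathbb Z/N,\qquad \Sigma A=\sum_iA_i .$$
Then $\Sigma A\equiv[A]\pmod{p-1}$. Inequalities between vectors are entrywise.

For $j\in\mathbb Z/N$, let $s(j)$ be the base-$p$ digit sum of its least nonnegative representative. For $j\ne0$ we have $s(j)+s(-j)=2nH$.

A cyclic carry preserves $[A]$ and lowers $\Sigma A$. Hence $\Sigma A\ge s([A])$ whenever $A\ge0$. If moreover $A\neq0$ and $[A]=0$, carrying ends at $(p-1,\dots,p-1)$, so $\Sigma A\ge2nH$.

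From now on, $x^d$ is planar over $\mathbb F_{p^n}$.

**Lemma 3** ([CM], [J], [BB]). We have $\gcd(d,N)=2$, $d\equiv2\pmod{p-1}$, and
$$s(j)+s(-dj)\ge nH\qquad(0\ne j\in\mathbb Z/N).\tag{1}$$

*Proof.* The equation $(x+1)^d=x^d$ has $\gcd(d,N)-1$ solutions, and by planarity it has exactly one. The congruence is the prime-field classification [J], applied to the restriction of $x^d$ to $\mathbb F_p$.

Let $\psi$ be the canonical additive character and $\omega$ the Teichmüller character. Put $G(j)=\sum_{x\ne0}\omega(x)^{-j}\psi(x)$. Normalize the $p$-adic valuation so that $p$ has valuation $p-1$. Stickelberger's theorem says that $G(j)$ has valuation $s(j)$.

For $y\neq0$, planarity gives $W(y)\overline{W(y)}=p^n$, where $W(y)=\sum_x\psi(yx^d+x)$. Only one prime of $\mathbb Q(\zeta_p)$ lies above $p$, so $W(y)$ has valuation $nH$. Now (1) follows from the identity
$$\sum_{y\ne0}\omega(y)^{-j}W(y)=G(j)G(-dj)\qquad(j\ne0).\qquad\square$$

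We mostly use (1) in the following form.

**Lemma 4.** Suppose that $d[A]=[B]$ and $B\ge0$. Suppose also that $A_i\le H$ for all $i$, with strict inequality for some $i$. Then $\Sigma A\le\Sigma B$.

*Proof.* The vector $A'=(H-A_i)_i$ is nonnegative and nonzero. Put $j=[A']=N/2-[A]$. Since $d$ is even, $-dj=[B]$. If $j\ne0$, then (1) gives
$$nH\le\Sigma A'+\Sigma B=nH-\Sigma A+\Sigma B.$$
If $j=0$, then $\Sigma A'\ge2nH$, so $\Sigma A<0$. $\square$

Fix $k\in\mathbb Z/N$ with
$$dk=2.$$
Since $2k\equiv2\pmod{p-1}$, we have
$$ck\equiv c\pmod{p-1}\quad\text{for every even integer }c.\tag{2}$$

## 3. Small digits determine the exponent

**Proposition 5.** Let $Q$ be a positive even integer and $K\ge Q$ an integer with $p>200K^3$. Suppose that $Qk=[g]$ for an integer vector $g$ with all $|g_i|\le K$. Then $d\equiv p^a+p^b\pmod N$ for some $a,b$.

The proof occupies this section. Put
$$w=g/Q,\qquad \mu=10K/p<1/(20K^2).$$
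The *columns* are the $n$ functions $i\mapsto w_{i-c}$ on $\mathbb Z/n$, one for each $c\in\mathbb Z/n$. Write $\langle F\rangle=\sum_iF(i)$, and let $\operatorname{rd}(z)$ be the integer nearest to $z$.

### Step 1: $\Sigma g=Q$

By (2), $\Sigma g\equiv Q\pmod{p-1}$. Since $d[g]=2Q$, Lemma 4 gives $\Sigma g\le2Q$. The vector $A_i=g_{i-1}-2g_i$ satisfies
$$d[A]=2Q(p-2)=(p-4Q)+(2Q-1)p,$$
so Lemma 4 also gives $-\Sigma g\le p-1-2Q$. Therefore $\Sigma g=Q$, and $\langle X\rangle=1$ for every column $X$.

### Step 2: an inequality for carries

*Let $X_1,\dots,X_t$ be columns, not necessarily distinct, with $t\le4$. Let $u_1,\dots,u_t\in[0,Q]$ be real, and put $z=\sum_hu_hX_h$. If every $z(i)$ has distance more than $\mu$ from $\mathbb Z+\frac12$, then*
$$\langle\operatorname{rd}(z)\rangle\ge\sum_h\bigl(\lfloor2u_h\rfloor-u_h\bigr)-\mu.\tag{3}$$

To prove this, write $X_h(i)=w_{i-c_h}$ and put
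$$M_h=\lceil pu_h/Q\rceil,\qquad f_h=\lfloor2u_h\rfloor,\qquad r_i=\operatorname{rd}(z(i)).$$
Use $(r_i)$ as a cyclic carry sequence, and define
$$A_i=\sum_hM_hg_{i-c_h}-pr_i+r_{i-1}.$$
The first sum differs from $pz(i)$ by at most $4K$, and $|r_{i-1}|\le4K$. Hence $|A_i|\le p(\frac12-\mu)+8K<H$.

The carries cancel in $[A]$, so
$$d[A]=\sum_h2QM_hp^{c_h}=\sum_h\bigl((2QM_h-pf_h)p^{c_h}+f_hp^{c_h+1}\bigr).$$
The coefficients on the right are nonnegative. Lemma 4 gives
$$Q\sum_h M_h-(p-1)\sum_i r_i\le2Q\sum_h M_h-(p-1)\sum_h f_h.$$
Since $QM_h\le(p-1)u_h+2Q$ and $8Q/(p-1)\le\mu$, inequality (3) follows.

### Step 3: the entries are almost symmetric

*The entries of $w$ consist of one entry $1$ and a multiset $\mathcal W$ of size $n-1$ with $\mathcal W=-\mathcal W$.*

For $1\le v\le K$ put
$$\Delta_v=\#\{i:g_i=v\}-\#\{i:g_i=-v\}-\mathbf 1_{v=Q}.$$
We must show that all $\Delta_v$ vanish. Otherwise take the largest $v$ with $\Delta_v\ne0$, and put $\theta=\frac1{2v}+\frac1{4vK}$. For every integer $1\le v'\le K$, the number $v'\theta$ has distance at least $1/(4K)>\mu$ from $\frac12\mathbb Z$.

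Apply (3) with $t=1$ and $u_1=Q\theta$. Since $\lfloor2u\rfloor=\lfloor u\rfloor+\operatorname{rd}(u)$, the right side exceeds $\operatorname{rd}(Q\theta)-1$. By integrality,
$$\sum_i\operatorname{rd}(g_i\theta)\ge\operatorname{rd}(Q\theta).$$
The same argument applies to $1-\theta$, and by $\Sigma g=Q$ it gives the reverse inequality. Thus $\sum_{v'}\Delta_{v'}\operatorname{rd}(v'\theta)=0$.

But $\operatorname{rd}(v'\theta)=0$ for $v'<v$, and $\operatorname{rd}(v\theta)=1$. So $\Delta_v=0$, a contradiction.

### Step 4: a majority inequality

*Let $y=\sum_{h=1}^t\lambda_hX_h$, where $t\le3$, the $X_h$ are columns, and the $\lambda_h$ are positive integers with sum at most $5K$. Let $O$ be the set of $i$ for which $X_1(i)$ is an odd integer. If $|y|\ge1$ on $O$, then*
$$\sum_{i\in O}\operatorname{sgn}y(i)\ge1.\tag{4}$$

Put $\varepsilon=1/(20K^2)>\mu$ and $z=\frac12X_1+\varepsilon y$. Then $|\varepsilon y|\le1/(4Q)$. Outside $O$, the values of $\frac12X_1$ have distance at least $1/(2Q)$ from $\mathbb Z+\frac12$. On $O$, the values of $z$ have distance at least $\varepsilon$ from $\mathbb Z+\frac12$. So (3) applies.

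Define an odd function $\phi$ by $\phi(x)=x/2$ for odd integers $x$, and $\phi(x)=\operatorname{rd}(x/2)$ otherwise. Then
$$\operatorname{rd}(z)=\phi(X_1)+\tfrac12\mathbf 1_O\operatorname{sgn}y.$$
By Step 3, $\langle\phi(X_1)\rangle=\frac12$. Thus (3) gives
$$\frac12+\frac12\sum_{i\in O}\operatorname{sgn}y(i)\ge\frac12-\frac1{4K}-\mu>0.$$
The sum in (4) therefore exceeds $-1$. It is odd, because $|O|$ is odd by Step 3. This proves (4).

### Step 5: all entries of $w$ lie in $\{0,1,-1\}$

Let $(\lambda,\lambda')$ be $(2K+1,2K)$ or $(1,2K)$, and let $X,Y$ be columns. Each value of $\lambda X+\lambda'Y$ differs from the corresponding value of $X$ by an integer multiple of $2K/Q$. Since $|X|\le K/Q$, we get $|\lambda X+\lambda'Y|\ge|X|$. So (4) applies with $X_1=X$.

Sum (4) over all $n$ columns $Y$. With $x,x'$ running through the entries of $w$, counted with multiplicity, we obtain
$$n\le\sum_{x\text{ odd}}\sum_{x'}\operatorname{sgn}(\lambda x+\lambda'x').$$
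The terms from $\mathcal W\times\mathcal W$ cancel by symmetry. The remaining pairs are $(1,1)$, $(1,x')$ and $(x,1)$, and by symmetry again they give
$$n\le1+\#\{x'\in\mathcal W:|x'|<\lambda/\lambda'\}+\#\{x\in\mathcal W:x\text{ odd},\ |x|<\lambda'/\lambda\}.$$

For $(2K+1,2K)$ the last count is zero. Since the entries lie in $Q^{-1}\mathbb Z$, they all have absolute value at most $1$. For $(1,2K)$ the first count is the number of zero entries, so every entry is zero or an odd integer. This proves the claim.

### Step 6: reduction to a matrix of signs

Let $X,Y,Z$ be columns. Where $X\ne0$, we have
$$\operatorname{sgn}(X+2Z+4Y)=Y+(1-Y^2)Z+(1-Y^2)(1-Z^2)X.$$
Multiply by $X^2$, apply (4), and use $\langle X\rangle=1$. This gives
$$\langle X^2Y-XY^2\rangle+\langle X^2Z-XZ^2\rangle+\langle XY^2Z^2-X^2Y^2Z\rangle\ge0.$$
Taking $Z=Y$ gives $\langle X^2Y\rangle\ge\langle XY^2\rangle$. Exchanging $X$ and $Y$ shows that equality holds. So the first two terms always vanish, and exchanging $X$ and $Z$ then gives
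$$\langle XY^2Z^2\rangle=\langle X^2Y^2Z\rangle.$$

Let $S$ be the support of $w$. Summing over all columns $X$ yields
$$\langle Y^2Z^2\rangle=|S|\,\langle Y^2Z\rangle.$$
The left side is the size of the intersection of the supports of $Y$ and $Z$. It is a multiple of $|S|$, so these supports are equal or disjoint.

Let $\mathcal C$ be the set of columns with support $S$. Each position lies in the support of exactly $|S|$ columns, so $|\mathcal C|=|S|$. The submatrix on $S\times\mathcal C$ is a direct summand of the circulant matrix $(w_{i-c})$. Its entries are $\pm1$, and all its row and column sums are $1$.

This submatrix is nonsingular. Otherwise the circulant matrix is singular, so $\sum_{i=0}^{n-1} w_ix^i$ is divisible by a cyclotomic polynomial $\Phi_e(x)$ with $e\mid n$. Since $dQ[w]=2Q$ in $\mathbb Z/N$, it follows that $\Phi_e(p)$ divides $2Q$. But $\Phi_e(p)\ge p-1>2Q$.

### Step 7: $(p^a+p^b)[w]=2$ for some $a,b$

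If $|S|=1$, then $[w]$ is a power of $p$ and the claim is clear. Assume $|S|>1$. For $X,Y,Z\in\mathcal C$ put
$$\tau(X,Y,Z)=\frac{1-\langle XYZ\rangle}4 .$$
This vanishes if two arguments coincide. On $S$ we have $\operatorname{sgn}(X+Y+Z)=(X+Y+Z-XYZ)/2$, so (4) gives $\tau\ge0$.

For $X,Y,Z,U\in\mathcal C$ we have
$$\operatorname{rd}\Bigl(\frac{X+Y+Z+U}6\Bigr)=\frac{X+Y+Z+U+XYZ+XYU+XZU+YZU}8 .$$
By (3), the sum of this function is an integer that is at least $-\frac23-\mu$, hence nonnegative. That sum equals $1-E/2$, where $E\ge0$ is the sum of the four values of $\tau$. Therefore
$$\tau(X,Y,Z)+\tau(X,Y,U)+\tau(X,Z,U)+\tau(Y,Z,U)\in\{0,2\}.\tag{5}$$
Taking $U=Z$ shows that $\tau$ takes values in $\{0,1\}$. Triple systems satisfying (5) were classified by Frankl and Füredi [FF]. We prove directly the consequence that we need.

Since the row sums are $1$,
$$\sum_{U\in\mathcal C}\tau(X,Y,U)=\frac{|S|-\langle XY\rangle}{4}=\frac12\,\#\{i\in S:X(i)\ne Y(i)\}.\tag{6}$$
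Suppose that $\tau(X,Y,Z)=1$. Summing (5) over $U$ and using (6) shows that the three pairs among $X,Y,Z$ have $2|S|$ disagreements in total. Each position contributes at most two. Hence
$$\tau(X,Y,Z)=1\ \Longrightarrow\ \text{no }i\in S\text{ has }X(i)=Y(i)=Z(i).\tag{7}$$

Fix $X\in\mathcal C$. Form a graph on $\mathcal C\setminus\{X\}$ by joining $Y$ and $Z$ when $\tau(X,Y,Z)=1$. It has three properties.

1. It has no triangle, and $\tau(Y,Z,U)=1$ for any three vertices spanning exactly one edge. Both statements follow from (5).
2. It has no induced pair of disjoint edges. Otherwise all four triples on those vertices would have $\tau=1$, contrary to (5).
3. Its neighbourhoods are nonempty and pairwise distinct. Indeed, by nonsingularity the function $U\mapsto\tau(X,Y,U)$ determines $XY$, hence $Y$, and this function is zero for $Y=X$.

Let $Y$ be a vertex of minimum degree. We claim that its degree is $1$. Suppose that it has distinct neighbours $Z,Z'$. By property 3, after exchanging them if necessary, some vertex $U$ is adjacent to $Z$ but not to $Z'$. By property 1, $U\neq Z'$ and $U$ is not adjacent to $Y$.

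Since $\deg U\ge\deg Y$, and $Z'$ is adjacent to $Y$ but not to $U$, some vertex $U'$ is adjacent to $U$ but not to $Y$. Property 2, applied to the edges $YZ'$ and $UU'$, shows that $Z'$ is adjacent to $U'$. Thus $Y,Z,U,U',Z'$ is a $5$-cycle. It is induced because there are no triangles.

Fix $i\in S$. By (7), the vertices of this cycle that agree with $X$ at $i$ are pairwise nonadjacent. They are therefore contained in one nonadjacent pair of the cycle. The other three vertices span exactly one edge and all take the value $-X(i)$ at $i$. This contradicts property 1 and (7), and proves the claim.

So $Y$ has a unique neighbour, say the column with index $c_0$. By (6), $X$ and $Y$ differ at exactly two positions $i,i'$. For $U\in\mathcal C$,
$$U(i)+U(i')=\tfrac12\langle(1-XY)U\rangle=2\tau(X,Y,U).$$
All other columns vanish at $i$ and $i'$. Hence $w_{i-c}+w_{i'-c}=2\cdot\mathbf 1_{c=c_0}$ for all $c$. Multiplying by $p^{c_0-c}$ and summing over $c$ gives
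$$(p^{c_0-i}+p^{c_0-i'})[w]=2.$$

### Step 8: conclusion

Multiply $dQ[w]=2Q$ by $p^a+p^b$. This shows that $\kappa=d-p^a-p^b$ satisfies $2Q\kappa=0$ in $\mathbb Z/N$.

Suppose that $\kappa\ne0$. Choose $c\in\{1,2Q-1\}$ so that $c\kappa=\pm\kappa$ has $s(c\kappa)\ge nH$. Every cyclic shift of $c\kappa$ is killed by $2Q$, so its least nonnegative representative is at most $N(1-\frac1{2Q})$. Every base-$p$ digit of $c\kappa$ is therefore at most
$$p-\frac p{2Q}<p-1-4Q.$$
Adding $c(p^a+p^b)$ causes no carry and leaves all digits below $p-1$. Hence $cd\ne0$ and $s(cd)=s(c\kappa)+2c$. It follows that
$$s(c)+s(-cd)=c+2nH-s(c\kappa)-2c<nH,$$
contrary to (1). So $\kappa=0$, and Proposition 5 is proved. $\square$

## 4. A forced carry

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For $j\in\mathbb Z/N$ put
$$\xi_i(j)=\frac{jp^{-i-1}}N\in\mathbb R/\mathbb Z,\qquad \xi_i=\xi_i(k),$$
where $p$ is inverted modulo $N$.

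Every $j$ has a *balanced expansion* $j=[A]$, in which all $|A_i|\le H$ and not all $A_i$ equal $H$. The class $\xi_i(j)$ is represented by $\sum_{t\ge0}A_{i-t}p^{-t-1}$. This number lies in $[-\frac12,\frac12]$ and is within $1/(2p)$ of $A_i/p$. Therefore
$$\bigl|\,|A_i|-p\|\xi_i(j)\|\,\bigr|\le\tfrac12.\tag{8}$$
To apply Proposition 5, it thus suffices to show that $\|Q\xi_i\|\le K/p$ for all $i$.

Suppose that $n=\ell m$ and that $d$ is a sum of two powers of $p$ modulo $p^m-1$. By Lemma 3, this always holds for $m=1$. Multiplying $d$ by a power of $p$ preserves planarity. So we may assume, before choosing $k$, that
$$d\equiv1+p^a\pmod{p^m-1}.$$

Let $\Gamma=m\mathbb Z/n\mathbb Z$, a subgroup of order $\ell$. If a vector $V$ is constant on cosets of $\Gamma$, then $[V]$ is a multiple of $N/(p^m-1)$. Hence
$$d[V]=(1+p^a)[V].\tag{9}$$

**Lemma 6.** Let $J$ be a union of cosets of $\Gamma$ containing $0$ and $1$. Let $T_c$ $(c\in J)$ be positive integers, constant on cosets. Let $D$ be a positive even integer with $2D\sum_{c\in J}T_c<H$, and let $M$ be the least multiple of $D$ exceeding $p/2$. Then for every choice of integers $0\le t_c<T_c$ there is an $i\in J$ with
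$$\Bigl\|M\xi_i+\sum_{c\in J}Dt_c\,\xi_{i-c}-\frac12\Bigr\|\le\frac{3DT_i}p.\tag{10}$$

*Proof.* Set $t_c=T_c=0$ outside $J$. Put $j=k(M+\sum_cDt_cp^c)$ and $V_c=2DT_c$. Then $dj=[B]$, where
$$B_c=2Dt_c+(2M-p)\mathbf 1_{c=0}+\mathbf 1_{c=1}.$$
We have $0\le B\le V$ and $\Sigma V<H$. Put
$$\sigma=\tfrac12\Sigma B=M+D\sum_ct_c-H,$$
so that $0\le\sigma<H$.

Let $A$ be the balanced expansion of $j$. By (2), $\Sigma A\equiv\sigma+H\pmod{2H}$. By Lemma 4, $\Sigma A\le2\sigma<\sigma+H$. Together these give
$$\Sigma A\le\sigma-H.$$

By (9), $d[V-A]=[B']$, where $B'_c=V_c+V_{c-a}-B_c\ge0$. However,
$$\Sigma(V-A)\ge\Sigma V-\sigma+H>2\Sigma V-2\sigma=\Sigma B'.$$
So $V-A$ must violate the entry bounds in Lemma 4. Its entries outside $J$ are at most $H$. Hence $V_i-A_i\ge H$ for some $i\in J$.

By (8), $p\|\xi_i(j)\|\ge p/2-V_i-1$. Thus $\|\xi_i(j)-\frac12\|\le(V_i+1)/p$, which implies (10). $\square$

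## 5. Concentration forces a common denominator

The next lemma is a variant of a standard lemma of Vinogradov type; compare [GT, §3].

**Lemma 7.** Let $J$ be a set with $1\le|J|\le L/16$. For $c\in J$, let $t_c$ be independent and uniform on $\{0,\dots,T_c-1\}$, where $T_c\ge L^2$. Let $\theta,\alpha_c\in\mathbb R/\mathbb Z$ and $0<\rho\le L^{-3}$. Suppose that
$$\Pr\Bigl(\bigl\|\theta+\sum_c t_c\alpha_c\bigr\|\le\rho\Bigr)\ge\frac{16}L.$$
Then there is a positive integer $\Lambda\le L/6$ such that each $\alpha_c$ is within $L\rho/T_c$ of $\Lambda^{-1}\mathbb Z$.

*Proof.* Fix $c$, and write $T=T_c$ and $\delta=16/L$. We can fix the other variables so that at least $\delta T$ values of $t_c$ satisfy the inequality. Call these values good. Two good values differ by a positive integer
$$q=q_c\le\frac{T-1}{\delta T-1}\le\frac L8.$$
Then $\eta=\|q\alpha_c\|\le2\rho$.

Suppose that $\eta>0$. Some residue class modulo $q$ contains at least $\delta T/q$ good values. Along this class the linear form moves in steps of size $\eta$ through a real interval of length at most $\eta T/q$. This interval meets the $\rho$-neighbourhoods of at most $\eta T/q+2$ integers. Each neighbourhood contains at most $2\rho/\eta+1\le4\rho/\eta$ terms. Therefore
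$$\frac{\delta T}q\le\frac{4\rho T}q+\frac{8\rho}\eta .$$
Since $4\rho\le\delta/2$, we get $\eta/q\le L\rho/T$. This also holds if $\eta=0$. So $\alpha_c$ is within $L\rho/T_c$ of some $\beta_c\in q_c^{-1}\mathbb Z/\mathbb Z$.

Let $\Lambda$ be the order of the group generated by the $\beta_c$. This group is $\Lambda^{-1}\mathbb Z/\mathbb Z$. With probability at least $16/L$,
$$\Bigl\|\theta+\sum_c t_c\beta_c\Bigr\|\le\rho+|J|L\rho\le\frac1L.$$
If each $t_c$ were uniform modulo $q_c$, then $\sum t_c\beta_c$ would be uniform on that group, and this event would have probability at most $2/L+1/\Lambda$. The actual probability is larger by a factor of at most $\prod_c(1+q_c/T_c)\le2$. Hence $16/L\le4/L+2/\Lambda$, which gives $\Lambda\le L/6$. $\square$

## 6. Proofs of the theorems

By the criterion from [CM] quoted in the introduction, Theorem 1 only requires us to show that a planar exponent is a sum of two powers of $p$ modulo $N$.

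### Proof of Theorem 1(a)

Apply Lemma 6 with $m=1$, $J=\mathbb Z/n$, $D=2$ and $T_c=L^2$, where $L=16n$. The hypothesis $p>(40n)^6$ gives $4nL^2<H$ and $\rho:=6L^2/p\le L^{-3}$.

For uniformly random $t_c$, some fixed $i$ satisfies (10) with probability at least $1/n=16/L$. Apply Lemma 7 with $\alpha_c=2\xi_{i-c}$. It gives $\Lambda\le L/6$ such that every $2\xi_c$ is within $6L/p$ of $\Lambda^{-1}\mathbb Z$.

Put $Q=2\Lambda$ and $K=L^2$. Then $Q\le K$, and $\|Q\xi_c\|\le K/p$ for all $c$. Also
$$200K^3=200\cdot2^{24}n^6<(40n)^6<p.$$
Now (8) and Proposition 5 finish the proof. $\square$

### Proof of Theorem 2

Use the notation of Section 4. Let $L$ be the least power of $2$ that is at least $256\,\ell\log_2\ell$. Then
$$L\ge512,\qquad p>L^{24},\qquad(2+\log_2L)\,\ell\le L/16.$$
The last inequality holds because $2+\log_2L\le11+2\log_2\ell\le13\log_2\ell$.

A *window* is a union $J$ of at most $2+\log_2L$ cosets of $\Gamma$ that contains $0$ and $1$. Thus $|J|\le L/16$. We use the parameters
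$$T_c=\begin{cases}12L^4,&c\in\Gamma,\\ L^2,&c\in J\setminus\Gamma,\end{cases}\qquad\qquad D\in\{2,\,2L,\,2L^2,\,2L^3\}.$$
They satisfy $2D\sum T_c\le3L^8<H$ and $3DT_i/p\le72L^7/p\le L^{-3}$.

By Lemma 6, for each pair $(J,D)$ some $i\in J$ satisfies (10) with probability at least $16/L$. Call such an $i$ a *witness*. For each witness, Lemma 7 with $\alpha_c=D\xi_{i-c}$ gives $\Lambda\le L/6$ such that
$$\operatorname{dist}\Bigl(\xi_{i-c},\frac1{D\Lambda}\mathbb Z\Bigr)\le\frac{3LT_i}{pT_c}\qquad\text{for all }c\in J.\tag{11}$$
The right side is at most $36L^3/p$. Statement (11) depends on $i$ only through its coset, because $J$ and the $T_c$ are invariant under $\Gamma$.

**Claim.** *If a witness $i$ for $(J,D)$ lies outside $\Gamma$, then (11) fails for every odd positive $\Lambda\le L$.*

Suppose that (11) holds with such a $\Lambda$. Recall that $D\mid M$ and $M\le p$. For every choice of the $t_c$, the distance from $M\xi_i+\sum_c Dt_c\xi_{i-c}$ to $\Lambda^{-1}\mathbb Z$ is then at most
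$$M\cdot\frac{3L^3}{12L^4p}+|J|\cdot\frac{3DL^3}p\le\frac1{4L}+\frac{L^7}p .$$
Since $\Lambda$ is odd, $\frac12$ has distance at least $1/(2L)$ from $\Lambda^{-1}\mathbb Z$. So the left side of (10) is always at least $1/(4L)-L^7/p$. This exceeds $3DL^2/p$, so $i$ is not a witness. The claim follows.

**Each $\xi_e$ is close to a rational with small denominator.** Fix $e\in\mathbb Z/n$, and take
$$J=\Gamma\cup(1+\Gamma)\cup(-e+\Gamma).$$
Choose a witness for each of $D=2,\,2L,\,2L^2$.

Suppose that none of the three lies in $\Gamma$. Then two of them lie in the same coset, say those for $D$ and $D'$, where $LD\mid D'$. Let $\Lambda$ be given by (11) for $D$, and let $\Lambda'$ be its odd part. Since $L$ is a power of $2$ and $\Lambda\le L$, we have $D\Lambda\mid D'\Lambda'$. So (11) holds for the second witness with $D'$ and $\Lambda'$. This contradicts the claim.

Hence (11) holds with $i=0$ for some $D$ dividing $2L^2$. Take $c=-e$. We obtain $\kappa_e\in\mathbb Q/\mathbb Z$, of order dividing $2L^2\Lambda$ for some $\Lambda\le L/6$, such that
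$$\|\xi_e-\kappa_e\|\le36L^3/p.\tag{12}$$
In particular, $\kappa_e$ has order at most $L^3$, and $2L^3\kappa_e$ has odd order.

**The $\kappa_e$ have a small common denominator.** Now put $D=2L^3$. Let $J$ be any window, $i$ a witness, and $\Lambda$ as in (11).

The rational that approximates $\xi_{i-c}$ in (11) has denominator at most $L^4$. It is within $72L^3/p<L^{-7}$ of $\kappa_{i-c}$, whose denominator is at most $L^3$. The two are therefore equal, and $\Lambda D\kappa_{i-c}=0$ for all $c\in J$.

Each $D\kappa_{i-c}$ has odd order, so (11) still holds when $\Lambda$ is replaced by its odd part. By the claim, $i\in\Gamma$. We conclude that, for every window $J$, the elements $D\kappa_{-c}$ $(c\in J)$ generate a group of order at most $L/6$.

The group generated by all the $D\kappa_e$ also has order at most $L/6$. Otherwise at most $\log_2L$ of them would already generate a group of order greater than $L/6$, since each new generator can be chosen to at least double the order. The negatives of their indices would lie in a single window, a contradiction.

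Let $Q$ be $D$ times the order of this group. Then $Q$ is even, $Q\le L^4/3$, and $Q\kappa_e=0$ for all $e$. Put $K=12L^7$. By (12), $\|Q\xi_e\|\le K/p$ for all $e$. Finally,
$$200K^3=345600\,L^{21}<L^{24}<p.$$
Now (8) and Proposition 5 finish the proof. $\square$

### Proof of Theorem 1(b)

Choose a tower of fields from $\mathbb F_p$ to $\mathbb F_{p^n}$ in which every step has prime degree. Each of these degrees is at most $P$. The monomial $x^d$ is planar on every field in the tower, and $d\equiv1+1\pmod{p-1}$ by Lemma 3. Apply Theorem 2 at each step. $\square$
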